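\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\mypara}[1]{\smallskip\noindent\emph{\textbf{#1.}}\ }
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mask}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Decidable Learning Needs Finitely Many Aspects:\\
A Converse Meta-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krogmeier and Madhusudan showed that learning an expression from examples
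under a grammar restriction is decidable whenever the language is
\emph{finite-aspect checkable}, that is, whenever a tree automaton can
evaluate it on each example. We prove that this condition is also
necessary in three general settings. The first is first-order logic with
$k$ variables, for each $k\ge 2$ and over any class of finite or infinite
background structures. The others are first-order logic with arbitrary
generalized quantifiers, and programs with local definitions and equality
tests over any computable data domain. The results follow from one
meta-theorem, which also gives an unconditional time lower bound on each
individual structure. If expressions take $N$ values there, then every
learner needs $N^{\Omega(m)}$ steps, up to a polynomial factor, on some
instance with $m$ tagged copies of the structure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the limits of exact learning for symbolic languages. An instance
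consists of finitely many labeled examples and a regular tree grammar. A
learner must find an expression of the grammar that is consistent with
the examples, or report that there is none. This is the central step in
programming by example and in data-driven synthesis of invariants.

\mypara{Decidable Learning}
Krogmeier and Madhusudan~\cite{km23} identified a general reason for this
problem to be decidable. Call a language \emph{finite-aspect checkable}
(FAC) if the expressions consistent with any one example form an
effectively regular set of trees. Learning then reduces to emptiness of a
product of tree automata. They showed that many languages are FAC,
including $k$-variable first-order logic $\FO^k$ over the infinite
structure $(\mathbb{Q},<)$.

\mypara{The Missing Converse}
That work gives a sufficient condition. Its authors ask which further
infinite domains admit decidable learning, and how else FAC languages can
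be characterized~\cite[Sections 8 and 11]{km23}. If a language is not
FAC, their theorem does not say whether learning is impossible or merely
needs another method. If it is FAC, their theorem does not say whether
the large product automaton can be avoided. Known lower bounds encode
computations in structures chosen for the
purpose~\cite{caulfield,km22}. A converse must handle every structure,
knowing nothing about it except the number of values that expressions
take on it.

\mypara{Contributions}
We prove such a converse. Throughout, an example is a background
structure together with finitely many named inputs and a label.
\begin{itemize}
\item \emph{First-order logic} (Section~\ref{sec:fo}). For every $k\ge2$
  and every class of background structures, $\FO^k$ has decidable
  learning \emph{if and only if} it is FAC. The same $k$ appears on both
  sides of this equivalence.
\item \emph{Generalized quantifiers and queries} (Section~\ref{sec:gq}).
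  An extension of first-order logic by arbitrary generalized quantifiers
  has decidable learning for every number of variables if and only if it
  is FAC for every number of variables. We also determine exactly the
  structures to which the result of~\cite{km23} on $(\mathbb{Q},<)$
  extends.
\item \emph{Programs} (Section~\ref{sec:prog}). Expressions with
  \textsf{let} and equality tests, over any computable data domain, have
  decidable learning if and only if they are FAC.
\item \emph{Complexity on each structure} (Theorems~\ref{thm:fotime}
  and~\ref{thm:prog}). For programs that can compute $N$ values, learning
  from $m$ examples takes time $N^{\Theta(m)}$. For $\FO^k$ on a structure
  with $\tau$ types of $(k-1)$-tuples, the time lies between
  $2^{\Omega(m\tau)}$ and $2^{O(m\tau^k)}$. These bounds hold up to
  polynomial factors and use no complexity assumption.
\end{itemize}
Some hypothesis on the language is unavoidable. Conditional linear integer
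arithmetic has decidable learning~\cite{hu20} and is not FAC
(Section~\ref{sec:prog}).

\mypara{Meta-theorem}
In~\cite{km23}, decidability is proved by writing an evaluator for the
language. Here, hardness is proved by writing a \emph{compiler into} the
language, from a calculus with two instructions. One instruction loads
values into several tracks, and the other compares tracks. Different
tracks are kept in different examples, and they communicate only through
the syntax tree, which all examples share. We show that a grammar in this
calculus can enumerate the values of any algebra and use them as the clock
and tape addresses of a Turing machine. The grammar does not depend on the
structure.

\mypara{Organization}
Section~\ref{sec:motiv} explains the main idea for first-order logic, and
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:meta} proves the
meta-theorem, which Sections~\ref{sec:fo}--\ref{sec:prog} apply.
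Section~\ref{sec:related} discusses related work and
Section~\ref{sec:concl} concludes.

\section{Motivating Problem: Learning over a Background Structure}
\label{sec:motiv}

\subsection{Separating Inputs with First-Order Formulas}

Let $\Kk$ be a class of countable structures over one finite relational
signature. We assume that these structures and their elements have finite
descriptions. A \emph{structure over $\Kk$} is a member of $\Kk$ expanded
by finitely many constants, called \emph{inputs}. For instance, the inputs
may be the values of program variables. Formulas of $\FO^k$ are built from
atoms, including equalities, using $\wedge,\vee,\neg,\exists,\forall$ and
$k$ reusable variables. An open formula is true in a structure if its
universal closure is.

\begin{problem}[$\FO^k$ Learning over $\Kk$]
Given finitely many positive and negative structures over $\Kk$ with the
same input symbols, and a grammar $\Gg$ for $\FO^k$, decide whether some
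$\varphi\in L(\Gg)$ is true in the positive structures and false in the
negative ones.
\end{problem}

Over $(\mathbb{Q},<)$ the formulas define only finitely many relations in
each example, and these can serve as the states of an automaton. Over
$(\mathbb{N},<)$ two variables define every set $\{x : x\ge i\}$, and the
method fails. We want to show that whenever it fails, no algorithm exists.

There are two obstacles. First, a regular grammar cannot repeat a
subformula, since two occurrences of a nonterminal are expanded
independently. Second, there is no room to store data. A quantified
subformula has at most $k-1$ free variables, and all of them may be needed
to hold one definable relation.

\subsection{Using a Subformula Several Times}
\label{sec:gadget}

A subformula that is written once is still evaluated once in each example.
Suppose the examples are copies of one structure, distinguished by extra
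inputs called \emph{tags}. A subformula $X$ without tags has the same value
in all copies. Its context can read the tags and use that value
differently in each copy. In particular, for suitable formulas $\mu,\mu'$
about the tags, the \emph{mask}
\[
  \mask{X} \;=\; (X\wedge\mu)\vee\mu'
\]
keeps $X$ in some copies and overwrites it by true or false in others.

We use masks to force two subformulas $X$ and $Y$ to define the same set,
although each is written only once. Let the grammar choose two further
subformulas $V$ and $V'$ freely, and put
\begin{equation}
  \label{eq:H}
  H \;=\; (\mask{X}\wedge\mask{V})\;\vee\;(\mask{Y}\wedge\mask{V'}).
\end{equation}
The four masks can be set so that three copies play the following roles.
\begin{center}
\begin{tabular}{cll}
\toprule
role & value of $H$ & requirement\\
\midrule
$0$ & $(X\wedge V)\vee(Y\wedge V')$ & false at every point\\
$1$ & $V\vee Y$ & true at every point\\
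$2$ & $X\vee V'$ & true at every point\\
\bottomrule
\end{tabular}
\end{center}
Roles $0$ and $1$ give $X\subseteq\neg V\subseteq Y$. Roles $0$ and $2$
give $Y\subseteq\neg V'\subseteq X$. So the requirements imply $X=Y$.
Conversely, if $X=Y$ then they hold with $V=V'=\neg X$.

Examples can thus act as registers, and freely chosen subformulas can pass
values between them. This is our main theme:
\begin{center}
\emph{Comparing values across examples $\;\Longrightarrow\;$ learning is
as hard as enumerating the values.}
\end{center}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Grammars and Learning}

A \emph{symbolic language} $\Ll$ has a class of finitely described
structures, a finite ranked alphabet for each of their signatures, and a
semantics that assigns a result to each structure and syntax tree. An
\emph{example} $(M,d)$ is a structure with a desired result, and a
\emph{sample} is a finite set of examples with a common signature. We write
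$|M|$ for the length of the description of $M$, and $[m]$ for
$\{1,\dots,m\}$.

All grammars are regular tree grammars. An instance $(E,\Gg)$ is
\emph{realizable} if some expression in $L(\Gg)$ gives the desired result
on every example of the sample $E$. A \emph{learner} is a deterministic
multitape Turing machine that, on each instance, either decides
realizability correctly or does not halt. The language has
\emph{decidable learning} if some learner always halts.

Following~\cite{km23}, a language is \emph{finite-aspect checkable} if from
any example $(M,d)$ one can compute a finite tree automaton that accepts
exactly the expressions with result $d$ on $M$. Every FAC language has
decidable learning~\cite[Section 4.1]{km23}: intersect the automata with
the grammar and test emptiness. This also produces a consistent expression
when one exists.

\subsection{Algebras and Horn Programs}

Let $\Sigma$ be a finite ranked alphabet with a distinguished constant $0$.
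A $\Sigma$-algebra $\Alg$ is \emph{generated} if each element is the value
of a ground term. Fix an existential positive formula $\delta(x,y)$, built
from equations using $\wedge$, $\vee$ and $\exists$. We call $\Alg$
\emph{admissible} if it is generated and $\delta$ defines $x\ne y$ in it.
Its size may be infinite, in which case all its positive powers are read
as $\infty$.

A \emph{Horn program} is a finite set of clauses
$P(\bar z)\leftarrow B_1,\dots,B_\ell$. Each body atom has the form
$P'(\bar z')$ or $z=f(\bar z')$, where $P'$ is a predicate of the program,
$f\in\Sigma$, and the arguments are variables. Variables may repeat and
range over all of $\Alg$. The program \emph{succeeds} on $\Alg$ if the
nullary predicate $\op{Goal}$ has a finite derivation.

We use two abbreviations. An argument $0$ stands for one extra variable
$z$ with the body atom $z=0$. The atom $x\ne y$ stands for a predicate
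defined by a fixed set of clauses, obtained by putting $\delta$ in
disjunctive normal form and naming its subterms.

\section{Meta-Theorem for Hardness of Learning}
\label{sec:meta}

We first define the calculus and its compilers (Section~\ref{sec:tracks}).
We then show that Horn programs can count in every admissible algebra
(Section~\ref{sec:count}) and that the calculus simulates Horn programs
(Section~\ref{sec:horn}). The meta-theorem follows by diagonalization
(Section~\ref{sec:main}).

\subsection{Track Terms and Track Compilers}
\label{sec:tracks}

The \emph{$m$-track terms} over $\Sigma$ are given by
\[
  u \;::=\; \op{load}_{f,\pi}(t_1,\dots,t_r)
  \;\mid\; \op{join}_{I,J}(u,u).
\]
Here $f$ is an $r$-ary symbol of $\Sigma$ or the unary identity $\op{id}$,
the $t_i$ are ground $\Sigma$-terms, $\pi:[m]\to\{0,\dots,r\}$, and $I,J$
are disjoint subsets of $[m]$. A track term has a value
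$\sem{u}\in\Alg^m$, defined by
\[
\sem{\op{load}_{f,\pi}(\bar t\,)}_j=
\begin{cases}
  f(\bar t\,)^{\Alg} & \pi(j)=0,\\
  t_{\pi(j)}^{\Alg} & \text{otherwise,}
\end{cases}
\qquad
\sem{\op{join}_{I,J}(u,v)}_j=
\begin{cases}
  0 & j\in I,\\
  \sem{v}_j & j\in J,\\
  \sem{u}_j & \text{otherwise.}
\end{cases}
\]
The term is \emph{valid} in $\Alg$ if every subterm $\op{join}_{I,J}(u,v)$
satisfies $\sem{u}_j=\sem{v}_j$ for all $j\in I$. Thus a join compares and
clears the tracks in $I$, and forwards the others.

A \emph{template} for an $r$-ary symbol is an expression of $\Ll$ with $r$
argument holes, each occurring \emph{exactly once}. Templates for joins may
have further holes, called \emph{witness holes}, which also occur once
each. Suppose we have templates for the symbols of $\Sigma$, for loads and
joins, and for one more unary symbol $\op{root}$. A \emph{compilation} of a
term is obtained by replacing each symbol by its template, and filling each
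witness hole independently with the compilation of some ground
$\Sigma$-term.

\begin{definition}[Track Compiler]
Fix $\Sigma$ and $\delta$, and a family of structures $M$, each associated
with an admissible algebra $\Alg_M$. A \emph{track compiler} into $\Ll$
for this family provides, for every $m$,
\begin{enumerate}
\item a sample $E(M,m)$ of $O(m)$ examples for each $M$, computable in time
  polynomial in $|M|+m$;
\item a template for each symbol, independent of $M$ and computable in time
  polynomial in $m$.
\end{enumerate}
We require that an $m$-track term $u$ is valid in $\Alg_M$ if and only if
some compilation of $\op{root}(u)$ is consistent with $E(M,m)$.
\end{definition}

\subsection{Counting in an Arbitrary Algebra}
\label{sec:count}

The next lemma is a Horn-clause version of a classical idea from the theory
of program schemes~\cite{lipton,urzyczyn,hkt}.

\begin{lemma}
\label{lem:succ}
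There is a Horn program, depending only on $\Sigma$ and $\delta$, with the
following property. Every admissible algebra $\Alg$ has a sequence
$g_0=0,g_1,\dots$ of $|\Alg|$ distinct elements such that the derivable
$S$-facts are exactly the facts $S(g_n,g_{n+1})$. Moreover, $\op{Last}(x)$
is derivable exactly when the sequence is finite and ends in $x$.
\end{lemma}

\begin{proof}
List the symbols of $\Sigma$ as $f_1,\dots,f_s$, and give them a common
arity $r\ge1$ by adding dummy arguments. Suppose $A_n=\{g_0,\dots,g_n\}$
has been defined. The \emph{candidates} at stage $n$ are the pairs
$(i,\bar z)\in[s]\times A_n^r$, ordered lexicographically using
$g_0<\dots<g_n$. Let $g_{n+1}$ be the value $f_i(\bar z)$ of the first
candidate whose value is outside $A_n$. If there is none, then $A_n$ is a
subalgebra, hence all of $\Alg$, and the sequence ends. So the sequence has
$|\Alg|$ distinct entries. The program is:
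\begin{align*}
\op{In}(0,0) &\leftarrow\\
\op{In}(x',x') &\leftarrow S(x,x')\\
\op{In}(x',y) &\leftarrow S(x,x'),\ \op{In}(x,y)\\
\op{Out}(0,y) &\leftarrow y\ne0\\
\op{Out}(x',y) &\leftarrow S(x,x'),\ \op{Out}(x,y),\ y\ne x'\\[3pt]
\op{Try}_1(x;0,\dots,0) &\leftarrow \op{In}(x,x)\\
\op{Old}_i(x;\bar z) &\leftarrow \op{Try}_i(x;\bar z),\ y=f_i(\bar z),\
  \op{In}(x,y)\\
\op{Try}_i(x;\bar v,z',0,\dots,0) &\leftarrow
  \op{Old}_i(x;\bar v,z,x,\dots,x),\ z\ne x,\ S(z,z') && (|\bar v|<r)\\
\op{Try}_{i+1}(x;0,\dots,0) &\leftarrow \op{Old}_i(x;x,\dots,x)
  && (i<s)\\[3pt]
S(x,y) &\leftarrow \op{Try}_i(x;\bar z),\ y=f_i(\bar z),\ \op{Out}(x,y)\\
\op{Last}(x) &\leftarrow \op{Old}_s(x;x,\dots,x).
\end{align*}
In the intended interpretation the first argument of each predicate is some
$g_n$. Then $\op{In}$ and $\op{Out}$ say that $y\in A_n$ and $y\notin A_n$.
The predicate $\op{Try}_i$ says that $(i,\bar z)$ is a candidate at stage
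$n$ and all earlier candidates have values in $A_n$. The predicate
$\op{Old}_i$ says in addition that $f_i(\bar z)\in A_n$. Every clause is
true in this interpretation, so only intended facts are derivable.

For the converse, suppose that $S(g_l,g_{l+1})$ is derivable for all $l<n$.
The first five clauses derive all intended $\op{In}$ and $\op{Out}$ facts
with first argument $g_n$. The next four derive the intended $\op{Try}$ and
$\op{Old}$ facts for $g_n$ in the order of the candidates, using $S(z,z')$
only for $z\in A_n\setminus\{g_n\}$. One of the last two clauses then
derives $S(g_n,g_{n+1})$ or $\op{Last}(g_n)$. The lemma follows by
induction on $n$.
\end{proof}

With a successor relation available we can use the standard Horn encoding
of Turing machines~\cite{dantsin}. A \emph{one-tape machine} is
deterministic, and its tape is infinite to the right. It never moves off
the left end.

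\begin{lemma}
\label{lem:tm}
Given a one-tape machine $T$ and $h\ge1$, one can compute in time
polynomial in $|T|+h$ a Horn program that succeeds on an admissible algebra
$\Alg$ if and only if $T$ accepts the empty input in fewer than $|\Alg|^h$
steps. Its predicates have arity $O(h)$ and its bodies have $O(1)$ atoms,
with constants depending only on $\Sigma$ and $\delta$.
\end{lemma}

\begin{proof}
Extend the program of Lemma~\ref{lem:succ} by a successor relation on
$h$-tuples. For each length $|\bar v|<h$ add
\[
\op{Next}(\bar v,z,l,\dots,l;\ \bar v,z',0,\dots,0)\leftarrow
  S(z,z'),\ \op{Last}(l),
\]
omitting $\op{Last}(l)$ when $|\bar v|=h-1$. The component of $\bar0$ under
$\op{Next}$ is a path that starts at $\bar0$ and has $|\Alg|^h$ vertices.
If $\Alg$ is infinite, only the last coordinate changes along this path.
We use its vertices as times $\bar t$ and tape positions $\bar p$.

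Let $q_0$ be the initial state and $q_+$ the accepting state. Add
\begin{align*}
\op{Head}_{q_0}(\bar0;\bar0)&\leftarrow &
\op{Goal}&\leftarrow\op{Head}_{q_+}(\bar t;\bar p)\\
\op{Sym}_{\mathrm{blank}}(\bar0;\bar0)&\leftarrow &
\op{Sym}_{\mathrm{blank}}(\bar0;\bar p')&\leftarrow
  \op{Sym}_{\mathrm{blank}}(\bar0;\bar p),\ \op{Next}(\bar p;\bar p').
\end{align*}
For each transition that reads $\gamma$ in state $q$, writes $\gamma'$,
enters $q'$ and moves right, add
\begin{align*}
\op{Sym}_{\gamma'}(\bar t';\bar p)&\leftarrow\op{Head}_q(\bar t;\bar p),\
  \op{Sym}_\gamma(\bar t;\bar p),\ \op{Next}(\bar t;\bar t')\\
\op{Head}_{q'}(\bar t';\bar p')&\leftarrow\op{Head}_q(\bar t;\bar p),\
  \op{Sym}_\gamma(\bar t;\bar p),\ \op{Next}(\bar t;\bar t'),\
  \op{Next}(\bar p;\bar p').
\end{align*}
For a left move the last atom is $\op{Next}(\bar p';\bar p)$. Finally, for
all $\gamma$, $q$ and $i\in[h]$, add
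\[
\op{Sym}_\gamma(\bar t';\bar p)\leftarrow\op{Sym}_\gamma(\bar t;\bar p),\
  \op{Head}_q(\bar t;\bar p'),\ p_i\ne p_i',\ \op{Next}(\bar t;\bar t').
\]
The head position never exceeds the time. By induction on time, the derived
facts describe exactly the run of $T$ at the times below $|\Alg|^h$, for as
long as that run lasts.
\end{proof}

\subsection{From Horn Programs to Grammars}
\label{sec:horn}

A clause can mention a variable many times, whereas a grammar cannot repeat
a subterm. We therefore give each occurrence of a variable its own track.

\begin{lemma}
\label{lem:grammar}
Consider a Horn program whose atoms have at most $a\ge1$ argument positions
and whose bodies have at most $b$ atoms. For $m\ge(b+1)a$ one can compute,
in time polynomial in $m$ and the size of the program, a grammar of
$m$-track terms with the following property. For every generated algebra
$\Alg$, the program succeeds on $\Alg$ if and only if the grammar generates
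a term valid in $\Alg$.
\end{lemma}

\begin{proof}
Choose $b+1$ disjoint \emph{banks} of $a$ tracks each. Regard
$z=f(\bar z')$ as an atom whose predicate is the graph of $f$. The grammar
has a nonterminal $\op{Any}$ that generates all ground $\Sigma$-terms, and
a nonterminal $P_B$ for each predicate $P$ and bank $B$. We ensure that
\begin{quote}
$(*)$\quad $P(\bar d)$ holds if and only if $P_B$ generates a valid term
with values $\bar d$ on the first tracks of $B$.
\end{quote}
If $P$ is the graph of $f$, the only production is
$P_B\to\op{load}_{f,\pi}(\op{Any},\dots,\op{Any})$, where $\pi$ places the
result and the arguments on the first tracks of $B$. Then $(*)$ holds
because $\Alg$ is generated.

Now take a clause $P(\bar z)\leftarrow P^1(\bar z^1),\dots,P^\ell(\bar
z^\ell)$ and a bank $B$. Assign $B$ to the head, and assign distinct other
banks $B_1,\dots,B_\ell$ to the body atoms. Each argument position of the
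clause now has its own track. Let $J_z$ be the set of tracks at which the
variable $z$ occurs, and let $I_i$ be the set of tracks of the $i$th body
atom. Write $\op{guess}$ for $\op{load}_{\op{id},\pi}(\op{Any})$ with
$\pi\equiv0$. It puts one arbitrary value on all tracks. Starting from
$u=\op{guess}$, perform
\begin{align*}
u&:=\op{join}_{\emptyset,J_z}(u,\op{guess})
  &&\text{for each variable $z$ of the clause, and then}\\
u&:=\op{join}_{I_i,\emptyset}(u,P^i_{B_i})
  &&\text{for $i=1,\dots,\ell$.}
\end{align*}
Add the production $P_B\to u$.

The first joins impose no condition. They choose an arbitrary valuation of
the variables and write the value of each variable on the tracks of all its
occurrences. The $i$th remaining join requires that the term generated by
$P^i_{B_i}$ carry the values of $\bar z^i$. It changes only tracks of
$B_i$, so the values of $\bar z$ remain on $B$. Hence valid uses of the
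production correspond to instances of the clause. Both directions of $(*)$
follow by induction on derivations. The start symbol is $\op{Goal}_B$ for
any bank $B$.
\end{proof}

\subsection{Meta-Theorem}
\label{sec:main}

\begin{theorem}[Converse Meta-Theorem]
\label{thm:meta}
Suppose there is a track compiler into $\Ll$ for a family $(M,\Alg_M)$.
Then there are constants $c,\varepsilon>0$ such that every learner for
$\Ll$ has a polynomial $q$ with the following property. For every $M$ in
the family and every $m\ge c$, there is a grammar $\Gg$ of size at most
$q(|M|+m)$ such that the learner takes at least
\[
  |\Alg_M|^{\varepsilon m}\,/\,q(|M|+m)
\]
steps on $(E(M,m),\Gg)$. In particular, if some $\Alg_M$ is infinite then
learning is undecidable, even with the sample fixed.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:tm} and~\ref{lem:grammar}, there is an integer $c$,
depending only on $\Sigma$ and $\delta$, for which the following holds.
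Given a one-tape machine $T$ and $m\ge c$, put $h=\lfloor m/c\rfloor$. We
can compute in polynomial time a grammar of $m$-track terms that generates
a term valid in $\Alg_M$ exactly when $T$ accepts in fewer than
$|\Alg_M|^h$ steps.

Add a start production that applies $\op{root}$. In every production,
replace each symbol by its template and each witness hole by $\op{Any}$.
Each hole occurs exactly once. So the resulting grammar $\Gg_{T,m}$ has
polynomial size, and it generates precisely the compilations of the
original terms. Therefore
\begin{equation}
\label{eq:sim}
(E(M,m),\Gg_{T,m})\text{ is realizable}
\iff T\text{ accepts in fewer than }|\Alg_M|^h\text{ steps}.
\end{equation}

Fix a learner. For a one-tape machine $U$, let $U[M,m]$ be the machine that
writes the code of $(U,M,1^m)$ on its empty tape, returns to the left end,
and runs $U$. Let $D$ be a one-tape machine that acts as follows on input
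$(U,M,1^m)$. It computes the instance $(E(M,m),\Gg_{U[M,m],m})$, simulates
the learner on it, and accepts exactly when the answer is ``unrealizable''.

Take $T=D[M,m]$ and $\Gg=\Gg_{T,m}$. Suppose the learner halts on
$(E(M,m),\Gg)$ after $t\ge1$ steps. One tape simulates several with
quadratic overhead. So there is a polynomial $q$, independent of $M$ and
$m$, such that $|\Gg|\le q(|M|+m)$ and $T$ halts within
$q(|M|+m)\,t^2$ steps. If this number of steps were less than
$|\Alg_M|^h$, then by~\eqref{eq:sim} the instance would be realizable
exactly when the learner calls it unrealizable. Hence
$q(|M|+m)\,t^2\ge|\Alg_M|^h$. Since $h\ge m/(2c)$, the bound holds with
$\varepsilon=1/(4c)$. If $\Alg_M$ is infinite, no finite $t$ is possible.
\end{proof}

\section{First-Order Logic with Finitely Many Variables}
\label{sec:fo}

We return to the problem of Section~\ref{sec:motiv}. Fix $k\ge2$, put
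$n=k-1$, and call the variables $\bar x=(x_1,\dots,x_n)$ and $y$.

\subsection{The Algebra of Definable Relations}

Let $M$ be a structure over $\Kk$ and let $W=M^n$. Let $\Alg_M$ consist of
the subsets of $W$ defined by $\FO^k$ formulas with free variables among
$\bar x$. Two tuples have the same \emph{type} if they lie in the same
members of $\Alg_M$. Let $\tau(M)$ be the number of types. If it is finite
then $|\Alg_M|=2^{\tau(M)}$, and otherwise $\Alg_M$ is infinite.

For a formula $X$ with free variables among $\bar x$, put
$X^{[i]}=\exists x_i\,(x_i=y\wedge X)$. This formula says that $X$ holds of
the tuple $\bar x$ with its $i$th entry replaced by $y$. The alphabet
$\Sigma$ consists of $0=\bot$, $\top$, $\wedge$, $\vee$, and the operations
\[
\op{E}_\theta(X_1,\dots,X_n)=\exists y\,\Big(\theta\wedge\bigwedge_i
  X_i^{[i]}\Big),
\qquad
\op{A}_\theta(X_1,\dots,X_n)=\forall y\,\Big(\neg\theta\vee\bigvee_i
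  X_i^{[i]}\Big).
\]
The \emph{guard} $\theta(\bar x,y)$ ranges over the quantifier-free
formulas in the signature of $M$. There are finitely many of these up to
propositional equivalence.

\begin{lemma}
\label{lem:gen}
The algebra $\Alg_M$ is admissible, for a formula $\delta$ independent of
$M$. Every $\FO^k$ formula is equivalent in $M$ to a Boolean combination of
atoms and of formulas $X$ and $X^{[i]}$ with $X\in\Alg_M$.
\end{lemma}

\begin{proof}
Let $\Alg'$ be the set of values of ground $\Sigma$-terms. The operations
come in De Morgan dual pairs, so $\Alg'$ is closed under complement. We
prove the second claim with $\Alg'$ in place of $\Alg_M$, by induction on
quantifier rank. Only existential quantifiers need attention.

For $\exists y\,\psi$, write $\psi$ as a disjunction of formulas
$\theta\wedge X_0\wedge\bigwedge_i X_i^{[i]}$ with all $X_i\in\Alg'$. Then
$\exists y\,\psi$ is the disjunction of the sets
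$X_0\wedge\op{E}_\theta(X_1,\dots,X_n)$, so it lies in $\Alg'$. For
$\exists x_i\,\psi$, exchange $x_i$ and $y$ throughout the formula. By the
previous case the result defines some $X\in\Alg'$, and the original formula
is equivalent to $X^{[i]}$. This completes the induction. If $y$ is not
free in $\psi$, then $\psi$ is equivalent to $\exists y\,\psi$. Thus
$\Alg'=\Alg_M$.

Finally, $\exists x_i X$ equals $\op{E}_\top(\top,\dots,X,\dots,\top)$, so
$\exists\bar x\,X$ is a $\Sigma$-term in $X$. We have $X\ne Y$ exactly when
some $V\in\Alg_M$ satisfies $V\wedge X=\bot$ and
$\exists\bar x\,(V\wedge Y)=\top$, or the same with $X$ and $Y$ exchanged.
This gives $\delta$.
\end{proof}

\subsection{A Track Compiler with No Extra Variables}
\label{sec:focomp}

Each example must carry a relation up the syntax tree. It must also carry
one bit, the \emph{flag}, which records whether its comparisons have
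succeeded. We store the flag at two points of $W$. This hides the relation
at those points, so we run the construction twice, with disjoint pairs of
points.

\begin{lemma}
\label{lem:focomp}
Fix a signature that includes inputs $a_0,a_1,a_2,a_3$. There is a track
compiler into $\FO^k$ for the family of all $(M,\Alg_M)$ in which these
four inputs are distinct. Each sample $E(M,m)$ consists of $6m$ expansions
of $M$ by inputs with values among $a_0,\dots,a_3$.
\end{lemma}

\begin{proof}
\emph{The sample.} There is one example $e=(j,\rho,\sigma)$ for each track
$j\in[m]$, role $\rho\in\{0,1,2\}$ and run $\sigma\in\{0,1\}$. Its label
$\lambda$ is false if $\rho=0$ and true otherwise. For each $e$ there is a
tag $c_e$, equal to $a_1$ in example $e$ and to $a_0$ in all others. Two
further inputs $\alpha,\beta$ have the values $a_{2\sigma},a_{2\sigma+1}$.
In run $\sigma$ put
\[
w_0=(\alpha,\alpha,\dots,\alpha),\quad
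w_1=(\beta,\alpha,\dots,\alpha),\quad
F_\sigma=\{w_0,w_1\},\quad
R_\sigma=W\setminus F_\sigma .
\]
The sets $F_0$ and $F_1$ are disjoint, so $R_0\cup R_1=W$.

Given a quantifier-free formula $\theta_e$ for each example, the single
formula $\bigvee_e(c_e=a_1\wedge\theta_e)$ behaves as $\theta_e$ in $e$. So
we may specify guards separately in each example. Likewise, a mask may keep
or overwrite its argument independently in each example and on each of the
regions $\{w_0\}$, $\{w_1\}$ and $R_\sigma$. Every template below has its
free variables among $\bar x$.

\smallskip\noindent
\emph{Ground terms.} The template of a symbol of $\Sigma$ is its defining
formula. It does not mention the new inputs. A compiled ground term
therefore defines its value in $\Alg_M$ in every example.

\smallskip\noindent
\emph{Loads.} For $\op{load}_{f,\pi}$, take the defining formula of $f$ and
put a mask around each argument. In examples with $\pi(j)=0$, keep all
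arguments and the guard. In examples with $\pi(j)=i>0$, keep the $i$th
argument. Overwrite the others by true if $f$ is $\wedge$ or
$\op{E}_\theta$, and by false if $f$ is $\vee$ or $\op{A}_\theta$. Replace
the guard, if there is one, by $y=x_i$. The formula now defines the correct
$j$th value on all of $W$. Apply one more mask, which overwrites $F_\sigma$
by $\lambda$.

\smallskip\noindent
\emph{Joins.} Let $X,Y$ be the argument holes of $\op{join}_{I,J}$. Take
witness holes $V_j,V_j'$ for each $j\in I$. Let $V$ be a disjunction of
masks of the $V_j$ that equals $V_j$ in the examples of track $j$, and
define $V'$ in the same way. Form the formula $H$ of~\eqref{eq:H}, choosing
its masks so that $H$ equals
\begin{itemize}
\item $X$ at $w_0$, and $Y$ at $w_1$;
\item on $R_\sigma$, when $j\notin I$: $Y$ if $j\in J$, and $X$ otherwise;
\item on $R_\sigma$, when $j\in I$: the formula for role $\rho$ in the
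  table of Section~\ref{sec:gadget}.
\end{itemize}
For instance, $H$ equals $X$ when $X$ is kept, $V$ is overwritten by true,
and $Y$ is overwritten by false.

Next, for $i=1,\dots,n$ in turn, apply both of the contexts
\[
Z\mapsto\exists y\,(\theta_i\wedge Z^{[i]})
\qquad\text{and}\qquad
Z\mapsto\forall y\,(\neg\theta'_i\vee Z^{[i]}).
\]
With the guard $y=x_i$, either context is the identity. Use this guard for
the existential contexts in positive examples, and for the universal
contexts in negative examples. Choose the remaining guards as follows.
\begin{itemize}
\item If $j\in I$, all of them are true. The result is $\forall\bar x\,H$
  in a positive example and $\exists\bar x\,H$ in a negative one. It is
  constant, and it equals $\lambda$ exactly when $H$ equals $\lambda$
  throughout $W$.
\item If $j\notin I$, use $y=x_i$ for $i\ge2$. For $i=1$ use
  \[ y=x_1\ \vee\ \big(\bar x\in F_\sigma\wedge(y=\alpha\vee y=\beta)\big). \]
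  The result agrees with $H$ on $R_\sigma$. It is constant on $F_\sigma$,
  and there it equals $\lambda$ exactly when $H$ equals $\lambda$ at both
  $w_0$ and $w_1$.
\end{itemize}
A last mask overwrites $R_\sigma$ by false when $j\in I$.

\smallskip\noindent
\emph{Root.} The template is $\exists\bar x\,(\bar x=w_0\wedge X)$.

\smallskip\noindent
\emph{Correctness.} All templates have size polynomial in $m$, use only the
variables $\bar x,y$, and contain each hole once. Fix a compilation
$\varphi$ of a track term $u$, and an example $e=(j,\rho,\sigma)$. Say that
a join with $j\in I$ \emph{passes} in $e$ if its formula $H$ equals
$\lambda$ throughout $R_\sigma$. We claim that, in $e$:
\begin{enumerate}
\item $\varphi$ agrees with $\sem{u}_j$ on $R_\sigma$;
\item $\varphi$ is constant on $F_\sigma$, and equals $\lambda$ there
  exactly when all joins of $u$ with $j\in I$ pass.
\end{enumerate}
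Both statements hold for loads by construction. At a join, the first
follows from the choice of $H$ on $R_\sigma$ and the last mask. For the
second, $H$ holds the flags of the two children at $w_0$ and $w_1$. The new
flag equals $\lambda$ exactly when both of these do and, if $j\in I$, the
join itself passes. The claim follows by induction. So the compilation of
$\op{root}(u)$ is consistent with the sample exactly when each join passes
in all examples of the tracks that it compares.

Suppose this is so, and consider a subterm $\op{join}_{I,J}(v,v')$ and
$j\in I$. The witnesses $V_j,V_j'$ define the same sets in every example.
By statement~1 and the argument of Section~\ref{sec:gadget}, the three
roles of run $\sigma$ force $\sem{v}_j$ and $\sem{v'}_j$ to agree on
$R_\sigma$. Since $R_0\cup R_1=W$, they are equal. Thus $u$ is valid.
Conversely, if $u$ is valid, fill $V_j$ and $V_j'$ at this subterm with a
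ground term for the complement of $\sem{v}_j$. Then every join passes.
\end{proof}

\subsection{Characterizing Decidable Learning for First-Order Logic}

\begin{theorem}
\label{thm:fo}
For every $k\ge2$ and every class $\Kk$, the following are equivalent.
\begin{enumerate}
\item $\FO^k$ learning over $\Kk$ is decidable.
\item $\FO^k$ over $\Kk$ is finite-aspect checkable.
\item It is decidable whether a given $\FO^k$ sentence holds in a given
  structure $M$ over $\Kk$, and $\tau(M)$ is finite for every such $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is the algorithm of~\cite{km23}.

$(1)\Rightarrow(3)$. A sentence is evaluated by giving the learner one
positive example and a grammar that generates only that sentence. Suppose
that $\tau(M)$ is infinite. Then $M$ is infinite, so we can add four inputs
with distinct values. This does not decrease $\tau$. By
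Lemma~\ref{lem:focomp} and Theorem~\ref{thm:meta}, learning is undecidable.

$(3)\Rightarrow(2)$. By Lemma~\ref{lem:gen}, there are finitely many
$\FO^k$ formulas up to equivalence in $M$. Equivalence is decidable, since
it is expressed by an $\FO^k$ sentence. Start with the atoms, and repeatedly
apply the connectives and quantifiers, keeping one formula from each
equivalence class. This process terminates. It yields the states and
transitions of a deterministic bottom-up automaton, whose accepting states
are found by evaluation.
\end{proof}

For example, $\FO^2$ learning is undecidable over $(\mathbb{N},<)$. It is
undecidable over $\mathbb{Q}$ with the graph of addition, since each
positive integer multiple of a nonzero input is definable. It is also
undecidable over \emph{every} connected graph of infinite diameter, since
each ball around an input is definable.

When the number of types is finite, it governs the cost of learning.

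\begin{theorem}
\label{thm:fotime}
Fix $k\ge2$ and a signature with inputs $a_0,\dots,a_3$. There are
$c,\varepsilon>0$ such that every learner has a polynomial $q$ with the
following property. Let $M$ be any structure over $\Kk$ of this signature
in which the four inputs are distinct, and let $m\ge c$. Then for some
grammar of size at most $q(|M|+m)$, the learner takes at least
\[
2^{\varepsilon m\tau(M)}\,/\,q(|M|+m)
\]
steps on the sample $E(M,m)$. If $\tau(M)$ is finite and the automaton for
$M$ is given, then every instance $(E(M,m),\Gg)$ can be solved in time
$2^{O(m\tau(M)^k)}\cdot\mathrm{poly}(|\Gg|)$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:meta} applied to
Lemma~\ref{lem:focomp}. By Lemma~\ref{lem:gen}, the formulas true of a
$k$-tuple are determined by its atoms and by the types of $k$ tuples of
length $n$. So the automaton in Theorem~\ref{thm:fo} has
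$2^{O(\tau(M)^k)}$ states. It serves for every example of $E(M,m)$, because
the added inputs are aliases of $a_0,\dots,a_3$. Take the product of $6m$
copies with the grammar and test emptiness.
\end{proof}

\paragraph{Remark on Complexity.}
In a linear order with $s\ge4$ elements, every element is definable with
two variables, so $\tau=s^{k-1}$. There are at most $2^{s^k}$ relations of
arity $k$. Up to polynomial factors, the worst-case time for $m$ structures
of size $s$ therefore lies between $2^{\Omega(ms^{k-1})}$ and
$2^{O(ms^k)}$, once $m$ exceeds a constant.

\section{Generalized Quantifiers and Queries}
\label{sec:gq}

A stronger logic may define infinitely many relations on a structure where
$\FO^k$ defines only finitely many. We show that the converse persists,
provided the compiler may use additional variables.

\subsection{Learning with Generalized Quantifiers}

A \emph{generalized quantifier}~\cite{lindstrom} $Q$ assigns to each
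background structure a set of $r$-tuples of relations of fixed arities.
The formula $Q\,\bar v_1,\dots,\bar v_r\,(\varphi_1,\dots,\varphi_r)$ binds
the distinct variables $\bar v_l$ in $\varphi_l$. It holds when the tuple of
relations defined in this way belongs to that set. Examples include parity,
equicardinality and transitive closure. For a finite set $\Qq$ of such
quantifiers, $\FO^k(\Qq)$ denotes the resulting logic with $k$ variables.
We assume nothing about $\Qq$, not even monotonicity.

\begin{lemma}
\label{lem:gq}
If $\FO^k(\Qq)$ defines infinitely many subsets of $M^k$, then
$\FO^{3k}(\Qq)$ learning is undecidable on some fixed sample of expansions
of $M$ by inputs.
\end{lemma}

\begin{proof}
Now let $\bar x$ consist of all $k$ original variables, let $W=M^k$, and
let $\Alg$ be the set of definable subsets of $W$. Let $\bar y,\bar z$ be
two further $k$-tuples of variables. We give a track compiler for the single
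pair $(M,\Alg)$. Add four distinct inputs, and use the sample, joins and
root of Lemma~\ref{lem:focomp} with $n=k$. Their correctness used only that
$\Alg$ is a generated algebra of subsets of $W$, closed under complement,
with $0=\bot$. It remains to choose $\Sigma$ and supply the loads.

Each quantifier symbol $Q\,\bar v_1,\dots,\bar v_r$, including
$\exists x_i$, induces an operation $f$ on $\Alg$. Whether
$w\in f(X_1,\dots,X_r)$ depends only on the sections
$X_l^w=\{\bar b: w[\bar v_l:=\bar b]\in X_l\}$. Let $\bar y_l$ be the prefix
of $\bar y$ of length $|\bar v_l|$. Consider the context
$Q\,\bar y_1,\dots,\bar y_r\,(\psi_1,\dots,\psi_r)$, where
\[
\psi_l=\Big(\exists\bar z\,\big(\gamma_l\wedge
  \exists\bar x\,(\bar x=\bar z\wedge X_l)\big)\wedge\mu_l\Big)\vee\mu'_l .
\]
Using tags, we choose the formulas $\gamma_l,\mu_l,\mu_l'$ separately in
each example. If $\gamma_l$ is $\bar z=\bar x[\bar v_l:=\bar y_l]$, $\mu_l$
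is true and $\mu_l'$ is false for all $l$, then the context computes $f$.

Suppose that $f$ depends on its $i$th argument. Then there are
$S_1,\dots,S_r\in\Alg$, a set $S_i'\supseteq S_i$ in $\Alg$, and $w\in W$
such that replacing $S_i$ by $S_i'$ changes whether
$w\in f(S_1,\dots,S_r)$. Indeed, if two choices of the $i$th argument give
different results, then one of them gives a different result from their
union. Name the entries of $w$ by new inputs, so that the sections at $w$
are defined by fixed formulas. We can then arrange that
\[
\psi_l\equiv S_l^w(\bar y_l)\quad(l\ne i),
\qquad
\psi_i\equiv\big(X_i(\bar x)\wedge (S_i')^w(\bar y_i)\big)\vee
  S_i^w(\bar y_i),
\]
taking $\gamma_i$ to be $\bar z=\bar x$. With these choices the context
computes $X_i$ for all arguments, or it computes $\neg X_i$ for all
arguments. In the second case, put a negation directly above the $i$th
hole. Fill with $\bot$ the holes on which $f$ does not depend.

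We obtain an operation $f'$, which is $f$ with some arguments complemented
and the irrelevant ones removed. We also obtain a context that computes, in
each example, either $f'$ or any prescribed argument. Negating its holes and
its result gives such a context for the De Morgan dual of $f'$. Masking
$F_\sigma$ by $\lambda$ turns these contexts into load templates.

Let $\Sigma$ consist of the literals, $\bot,\top,\wedge,\vee$, and all
operations $f'$ and their duals. The values of ground terms are closed under
complement, hence under every original $f$. So $\Alg$ is generated. For the
monotone operation $\exists x_i$ we have $f'=f$, so disequality is defined
as in Lemma~\ref{lem:gen}. Now apply Theorem~\ref{thm:meta}.
\end{proof}

\begin{theorem}
\label{thm:gq}
For every class $\Kk$ and finite set $\Qq$, the logic $\FO^k(\Qq)$ has
decidable learning over $\Kk$ for all $k$ if and only if it is finite-aspect
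checkable over $\Kk$ for all $k$.
\end{theorem}

\begin{proof}
Suppose learning is decidable for all $k$. Then evaluation is decidable. By
Lemma~\ref{lem:gq}, each $\FO^k(\Qq)$ has finitely many formulas up to
equivalence in each structure. The automata are computed as in
Theorem~\ref{thm:fo}. The other direction is the algorithm of~\cite{km23}.
\end{proof}

\subsection{Learning Queries over a Fixed Structure}

The following problem is solved for $K=(\mathbb{Q},<)$ and $\Qq=\emptyset$
in~\cite[Section 8]{km23}.

\begin{problem}[Learning $\FO^k(\Qq)$ Queries over $K$]
Given positive and negative $k$-tuples from $K$ and a grammar $\Gg$ for
$\FO^k(\Qq)$, decide whether some formula of $L(\Gg)$ holds of all the
positive tuples and none of the negative ones.
\end{problem}

\begin{corollary}
\label{cor:query}
For every $K$ and finite set $\Qq$, the following are equivalent.
\begin{enumerate}
\item Query learning is decidable for every $k$.
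\item The query language is finite-aspect checkable for every $k$.
\item For every $k$, evaluation of $\FO^k(\Qq)$ formulas on tuples is
  decidable, and these formulas define finitely many subsets of $K^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that infinitely many subsets of $K^k$ are definable. The fixed
sample of Lemma~\ref{lem:gq} uses some finite number $r$ of inputs. Replace
them by $r$ variables that are never quantified. The examples become tuples,
so query learning with $3k+r$ variables is undecidable. The remaining steps
are those of Theorem~\ref{thm:fo}.
\end{proof}

\paragraph{Remark.}
Structures with oligomorphic automorphism groups are suggested
in~\cite{km23} as candidates for decidable learning. They satisfy
condition~3 whenever evaluation is decidable, but they are not the only
ones. Take an equivalence relation with exactly one class of each finite
size. Its automorphism group has infinitely many orbits. With $k$ pebbles,
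however, classes of size at least $k$ cannot be told apart. The structure is
thus $\FO^k$-equivalent to a finite one, with one class of each size below
$k$ and $k$ classes of size $k$. So condition~3 holds.

\section{Programs over Arbitrary Data Domains}
\label{sec:prog}

\subsection{Learning Programs from Input-Output Examples}

Let $K$ be a data domain with finitely many computable operations and
decidable equality. Fix $k\ge2$ at least as large as the arity of every
operation. \emph{Programs} are given by
\[
e\;::=\;c\;\mid\;x_i\;\mid\;f(e,\dots,e)\;\mid\;
\op{let}\ x_i=e\ \op{in}\ e\;\mid\;
\op{if}\ e=e\ \op{then}\ e\ \op{else}\ e ,
\]
where $c$ is an input, $f$ is an operation of $K$, and $i\in[k]$. We assume
there is at least one input, and unbound variables hold the first input.

\begin{problem}[Program Learning over $K$]
Given finitely many tuples of inputs with desired outputs, and a grammar
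$\Gg$ of programs, decide whether some program in $L(\Gg)$ produces all the
desired outputs.
\end{problem}

For an expansion $M$ of $K$ by inputs, let $\Alg_M$ be the subalgebra
generated by the inputs. It is the set of values that programs can compute
on $M$. The domain $K$ is \emph{locally finite} if every $\Alg_M$ is finite.

\subsection{Characterizing Decidable Learning for Programs}

\begin{theorem}
\label{thm:prog}
Program learning over $K$ is decidable if and only if the language is
finite-aspect checkable, if and only if $K$ is locally finite.

Moreover, fix the input symbols, and let $M$ have four distinct inputs
$a_0,\dots,a_3$. Put $N=|\Alg_M|$. Then the lower bound
$N^{\varepsilon m}/q(|M|+m)$ of Theorem~\ref{thm:meta} holds on a sample of
$2m$ tagged copies of $M$. If $N$ is finite and the tables of $\Alg_M$ are
given, then time $N^{O(m)}\cdot\mathrm{poly}(|\Gg|)$ suffices on that
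sample.
\end{theorem}

\begin{proof}
If $\Alg_M$ is finite, its tables can be computed by closing the inputs
under the operations. A nondeterministic tree automaton can label each
subprogram by an environment and a result, and check the semantics locally.
It has $N^{k+1}$ states and $N^{O(1)}$ transitions per symbol. This shows
that locally finite domains are FAC, and it gives the upper bound.

It remains to give a track compiler when $a_0,\dots,a_3$ are distinct. This
gives the lower bound. It also gives undecidability when some $\Alg_M$ is
infinite, since four distinct inputs can then be added.

Let $\Sigma$ consist of the operations of $K$, the inputs of $M$, and
$\op{eq}(x,y)=\op{if}\ x=y\ \op{then}\ a_0\ \op{else}\ a_1$. These symbols
have the evident templates. Take $0=a_0$, and let $\delta$ be
$\op{eq}(x,y)=a_1$. There is an example for each pair
$(j,\sigma)\in[m]\times\{0,1\}$, with tags and $\alpha,\beta$ as in
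Lemma~\ref{lem:focomp}, and with desired output $a_1$. Programs can branch
on $j$ by testing the tags.

We reserve $\alpha$ to signal failure. The \emph{code} of a value $d$ is
$\beta$ if $d=\alpha$, and $d$ otherwise. Run $0$ identifies only $a_0$ with
$a_1$, and run $1$ identifies only $a_2$ with $a_3$. So two values are equal
exactly when their codes agree in both runs. The remaining templates are as
follows.
\begin{itemize}
\item The template of $\op{load}_{f,\pi}$ binds its holes to
  $x_1,\dots,x_r$ with \textsf{let}. It returns the code of
  $f(x_1,\dots,x_r)$ if $\pi(j)=0$, and the code of $x_{\pi(j)}$ otherwise.
\item The template of $\op{join}_{I,J}$ binds its holes to $x_1,x_2$. It
  returns $\alpha$ if either equals $\alpha$, or if $j\in I$ and
  $x_1\ne x_2$. Otherwise it returns the code of $0$ if $j\in I$, the value
  $x_2$ if $j\in J$, and $x_1$ in the remaining case.
\item The template of $\op{root}$ is $\op{eq}(X,\alpha)$.
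\end{itemize}
Each hole occurs once. Compiled programs are closed, so no variable is
captured. By induction, the compilation of $u$ returns $\alpha$ in example
$(j,\sigma)$ if some join of $u$ compares values with different codes on
track $j$. Otherwise it returns the code of $\sem{u}_j$. Hence
$\op{root}(u)$ returns $a_1$ in all examples exactly when $u$ is valid.
\end{proof}

\paragraph{Remark.}
The \textsf{let} construct cannot be dropped. Hu et al.~\cite{hu20} proved
that learning from finitely many examples is decidable for grammars of
conditional linear integer arithmetic. That language is not FAC, because the
sums of $1$'s and $-1$'s with value $0$ do not form a regular set. So no
converse holds for all symbolic languages. The difference is that, without
\textsf{let}, a subterm of a guard serves only as a guard in every example.
Our compilers test a value in one example and forward it in another.

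\section{Related Work}
\label{sec:related}

\emph{Expression Learning and Program Synthesis.} The closest work is that
of Krogmeier and Madhusudan. The notion of FAC language and the automata
method behind all our upper bounds are theirs~\cite{km22,km23}. They also
proved that learning on finite structures is EXPTIME-hard for a fixed number
of variables~\cite{km22}. Theorem~\ref{thm:fotime} gives an explicit bound
for every $k\ge2$ and every structure with four distinct inputs. Caulfield et
al.~\cite{caulfield} and Hu et al.~\cite{hu20} settle the decidability of
syntax-guided synthesis for particular theories. Mathur, Mestel and
Viswanathan~\cite{mmv} study satisfiability of regular sets of formulas.
Benedikt and Mansutti~\cite{bm26} study fitting over infinite structures for
logically defined hypothesis classes. We know of no earlier necessary and
sufficient condition for grammar-restricted learning over arbitrary
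structures.

\emph{Program Schemes.} The idea that an infinite generated structure lets
programs simulate arithmetic goes back to Lipton~\cite{lipton}. Enumeration
of generated substructures by recursive programs appears in work of
Urzyczyn~\cite{urzyczyn} and in dynamic logic~\cite{hkt}.
Lemma~\ref{lem:succ} adapts this idea. Those programs can copy and compare
values freely. The new step is to recover that ability when each
subexpression occurs once and no variable is spare.

\emph{Finite Model Theory.} The number of $\FO^k$ types governs the
boundedness of fixed points~\cite{kv,dlw} and the power of relational
machines~\cite{av}. Our results give it the same role in learning. The usual
ordering of types is a relation on pairs of tuples and needs additional
variables, so it does not give Theorem~\ref{thm:fo}.

\emph{Automata Theory.} Letting several automata check different parts of one
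shared input is a classical technique~\cite{kozen}. Swernofsky and
Wehar~\cite{sw} use it to obtain unconditional lower bounds for intersections
of tree automata. There the reduction designs the automata, whereas here they
are dictated by the given structure. Zetzsche, Kuske and Lohrey~\cite{zkl}
show that any nonregular word language generates the arithmetical hierarchy
under rational transductions and Boolean operations. They use Myhill--Nerode
classes as counter values, much as we use the elements of $\Alg_M$. Their
construction needs alternating quantification over words, while a learning
instance has one existential quantifier over expressions.

\section{Conclusion}
\label{sec:concl}

For first-order logic, its extensions by generalized quantifiers, and
programs with local definitions, decidable learning coincides with
finite-aspect checkability. In these settings a failure of the tree automata
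method is a proof of undecidability. When the method applies, the number of
values that expressions take bounds the running time of every learner from
below. Faster algorithms must therefore exploit restrictions on the grammar
or the sample.

Three questions remain open. We do not know whether
Corollary~\ref{cor:query} holds for each $k$ separately. The bounds of
Theorem~\ref{thm:fotime} match in their dependence on $m$, but leave a
polynomial gap in $\tau$ in the exponent. Finally, we have no track compiler
for basic modal logic or linear temporal logic over arbitrary structures,
because their next-step operators cannot be switched off by a tag in any
evident way.

\end{document}
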